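\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The pseudo-ordered principle for cones of high rank and the Hausdorff dimension of limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semiflows that are strongly monotone with respect to a cone of rank~$k$ generalize cooperative systems. The pseudo-ordered principle asserts that if a precompact orbit of such a semiflow contains two distinct ordered points, then its omega limit set is ordered, and thus at most $k$-dimensional. It is known for smooth systems with a strongly positive linearization, but has remained open under strong monotonicity alone. Here, we show that it is false in general and determine how it fails. For a continuous semiflow on a Banach space, the limit set is either ordered or an unordered continuum of equilibria. In~$\R^n$ the second case can occur exactly when $2\leq k\leq n-2$, and it then occurs for $C^\infty$ dissipative flows and quadratic cones. We characterize the unordered limit sets up to bi-Lipschitz equivalence. Their Hausdorff dimension can be any real number in~$[1,n-k]$.
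\end{abstract}

\section{Introduction}

Consider a real Banach space~$X$ and a closed set $C\subsetneq X$ that is invariant under multiplication by real scalars. The set~$C$ is called a \emph{cone of rank~$k$} if the largest dimension of a linear subspace contained in it is~$k$~\cite{kls,fusco}. For example, if $X=\R^k\times\R^m$ then the quadratic cone
\be\label{eq:cone}
C_{k,m}:=\{(y,z): |z|\leq |y|\}
\ee
has rank~$k$. The union of the non-negative and non-positive orthants in~$\R^n$ has rank one.

Two points $a,b$ are \emph{ordered}, denoted $a\sim b$, if $a-b\in C$. They are \emph{strongly ordered}, denoted $a\approx b$, if $a-b\in\Int C$. These relations are symmetric, and in general not transitive. A set is ordered if any two of its points are ordered. It is \emph{unordered} if it has more than one point and no two distinct points in it are ordered.

A continuous semiflow~$\Phi$ on~$X$ is \emph{strongly monotone} with respect to (w.r.t.)~$C$ if
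\be\label{eq:sm}
a\sim b,\; a\neq b \implies \Phi_t(a)\approx\Phi_t(b)\text{ for all }t>0 .
\ee
An orbit $x(t)=\Phi_t(x_0)$, $t\geq0$, is \emph{pseudo-ordered} if it contains two distinct ordered points. For example, the flow of
\[
\dot y_1=-y_2,\quad \dot y_2=y_1,\quad \dot z=-z
\]
is strongly monotone w.r.t.~$C_{2,1}$. Every orbit with $y(0)\neq0$ is pseudo-ordered, and its omega limit set is an ordered circle.

Invariant cones of rank~$k$ appear in several parts of systems theory, including:
\begin{itemize}
\item cooperative and competitive systems, where $k=1$ and $k=n-1$, respectively~\cite{hlsmith};
\item monotone cyclic feedback systems~\cite{mps} and $k$-cooperative systems~\cite{weiss}, where the cones are defined by counting sign variations;
\item the Poincar\'e--Bendixson theory of R.~A.~Smith~\cite{rasmith} and dominance analysis~\cite{forni}, where the cones are quadratic.
\end{itemize}

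In a classical strongly monotone system every precompact pseudo-ordered orbit converges~\cite{hlsmith}. The natural counterpart for higher rank is the following statement, named the \emph{pseudo-ordered principle} in~\cite{feng}.
\begin{quote}
The omega limit set~$\Omega$ of a precompact pseudo-ordered orbit is ordered.
\end{quote}
Its significance is that an ordered set projects injectively into~$\R^k$. Thus, a single comparison of two points on an orbit would guarantee that its asymptotic dynamics is $k$-dimensional.

S\'anchez~\cite{sanchez} proved, for a class of smooth flows, that each orbit in~$\Omega$ is ordered, and asked whether~$\Omega$ itself is ordered. Feng, Wang, and Wu~\cite{fww} took up this question for all continuous strongly monotone semiflows. Assuming backward uniqueness on~$\Omega$, they showed that one of the following holds:
\begin{enumerate}[(i)]
\item $\Omega$ is ordered;
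\item $\Omega$ is unordered and consists of equilibria;
\item $\Omega$ consists of an ordered invariant proper subset and of orbits homoclinic to this subset.
\end{enumerate}
They left open whether~(i) always holds. Later positive answers all use the linearization. As reported in~\cite{feng}, the same authors proved the principle for smooth flows on~$\R^n$ whose derivatives map $C\setminus\{0\}$ into~$\Int C$, thereby answering the question in the setting of~\cite{sanchez}. Feng~\cite{feng} extended this to smooth ``strongly focusing'' semiflows on Banach spaces. These proofs exclude (ii) and~(iii) by means of exponential separation, which is not available under~\eqref{eq:sm} alone.

Here, we settle the question in the generality of~\cite{fww}. We show that alternative~(iii) can be deleted, with no assumption on smoothness or backward uniqueness (Thm.~\ref{thm:dich}). In particular, the principle holds whenever the equilibria are isolated. Alternative~(ii), however, does occur, even for $C^\infty$ flows on~$\R^4$ and the cone~$C_{2,2}$. Hence the principle is false.

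We also describe the exceptional limit sets in~$\R^n$. Up to a bi-Lipschitz map, they are exactly the continua in~$\R^{n-k}$ that form the boundary of one of their complementary components (Thms.~\ref{thm:shape} and~\ref{thm:main}). One point of~$\Omega$ with a strongly positive linearization is enough to rule them out (Thm.~\ref{thm:onepoint}). In our examples the linearization is strongly positive everywhere outside~$\Omega$.

Section~\ref{sec:pre} collects the tools that we need. Section~\ref{sec:dich} proves the restrictions on~$\Omega$, and Section~\ref{sec:con} constructs the counterexamples. Section~\ref{sec:app} applies these results to the Hausdorff dimension of~$\Omega$, and Section~\ref{sec:end} lists some remaining questions.

\section{Preliminaries}\label{sec:pre}

We briefly recall some facts on cones, limit sets, and matrix measures. In finite dimensions, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the induced matrix norm.

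\subsection{Cones of rank $k$}

A cone~$C$ of rank~$k$ is \emph{$k$-solid} if $W\setminus\{0\}\subset\Int C$ for some subspace~$W$ of dimension~$k$. It is \emph{complemented} if $H\cap C=\{0\}$ for some subspace~$H$ of codimension~$k$. The cone~\eqref{eq:cone} has both properties. Whenever $X=\R^n$ we assume, as in~\cite{feng}, that $C$ is $k$-solid and complemented, with $1\leq k\leq n-1$. Note that $0\notin\Int C$, as $C\neq X$.

A matrix~$L$ is \emph{strongly positive} if $L(C\setminus\{0\})\subset\Int C$. Such matrices satisfy a version of Perron's theorem.

\begin{Proposition}[{\cite[Thm.~1]{fusco}}]\label{prop:fo}
If $L\in\R^{n\times n}$ is strongly positive, then $\R^n=W_1\oplus W_2$ with $L$-invariant subspaces such that $W_1\setminus\{0\}\subset\Int C$ and $W_2\cap C=\{0\}$. Every eigenvalue of~$L$ on~$W_1$ is strictly larger in modulus than every eigenvalue of~$L$ on~$W_2$.
\end{Proposition}

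\subsection{Limit sets}

The omega limit set~$\Omega$ of a precompact orbit is non-empty, compact, and connected, and $\Phi_t(\Omega)=\Omega$ for all $t\geq0$. Hence every $b\in\Omega$ lies on a \emph{full orbit} in~$\Omega$, that is, a map $\psi:\R\to\Omega$ with $\psi(0)=b$ and $\Phi_t(\psi(s))=\psi(t+s)$ for all $t\geq0$ and $s\in\R$. We do not require~$\psi$ to be unique.

A \emph{continuum} is a compact connected set with more than one point. The following class will be important.

\begin{Definition}
A continuum $K\subset\R^m$ is a \emph{frontier continuum} if $K=\partial U$ for some connected component~$U$ of $\R^m\setminus K$.
\end{Definition}

For $m\geq2$, spheres and line segments are frontier continua. A frontier continuum has empty interior, so there are none in~$\R$.

\subsection{Matrix measures and quadratic cones}

The matrix measure induced by the Euclidean norm is
\[
\mu(A):=\max_{|\zeta|=1}\zeta^TA\zeta .
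\]
It satisfies $\mu(cI+A)\leq c+\|A\|$ for any $c\in\R$.

Let $P:=\diag(I_k,-I_m)$, so that $C_{k,m}=\{\xi:\xi^TP\xi\geq0\}$. Let~$J_f$ denote the Jacobian of a vector field~$f$. We use the standard test for invariance of a quadratic cone (cf.~\cite{rasmith,sanchez,forni}), in a form that allows a small exceptional set.

\begin{Lemma}\label{lem:test}
Let $f:\R^{k+m}\to\R^{k+m}$ be $C^1$ and globally Lipschitz, and let $Z\subset\{0\}\times\R^m$ be a set of equilibria. Suppose that
\be\label{eq:test}
\xi^TPJ_f(x)\xi>0
\ee
for all $x\notin Z$ and all $\xi\neq0$ with $\xi^TP\xi=0$. Then the flow of $\dot x=f(x)$ is strongly monotone w.r.t.~$C_{k,m}$. Furthermore, $D\Phi_t(x)$ is strongly positive for all $x\notin Z$ and $t>0$.
\end{Lemma}

\begin{IEEEproof}
Let $\xi(t):=\tilde x(t)-x(t)$ be the difference of two distinct solutions, and let $h:=\xi^TP\xi$. Then
\[
\dot h=2\int_0^1\xi^TPJ_f(x+s\xi)\xi\,ds .
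\]
If $h(t)=0$ then the $y$ component of~$\xi(t)$ is non-zero, so the segment from $x(t)$ to~$\tilde x(t)$ meets~$Z$ at most once. Thus $\dot h(t)>0$ at every zero of~$h$. It follows that $h(0)\geq0$ implies $h(t)>0$ for all $t>0$, which is~\eqref{eq:sm}. A solution that starts outside~$Z$ never enters~$Z$, so the same argument applies to non-zero solutions of $\dot\xi=J_f(x(t))\xi$.
\end{IEEEproof}

\section{A dichotomy for limit sets}\label{sec:dich}

Throughout this section, $\Phi$ is a continuous strongly monotone semiflow, $x(t)$ is a precompact pseudo-ordered orbit, and $\Omega$ is its omega limit set. We repeatedly use the facts that $\sim$ is a closed relation preserved by~$\Phi_t$, and that $\approx$ is an open relation.

\subsection{Semiflows on a Banach space}

We begin with a known result~\cite[Thm.~A]{fww}. We include a short proof, since we do not assume backward uniqueness.

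\begin{Lemma}\label{lem:orbit}
The closure of every full orbit in~$\Omega$ is ordered.
\end{Lemma}

\begin{IEEEproof}
It suffices to show that $\Phi_s(a)\sim a$ for all $a\in\Omega$ and $s\geq0$. The set
\be\label{eq:T}
\mathcal T:=\{s>0: x(t+s)\approx x(t)\text{ for some }t\geq0\}
\ee
is open, and it is non-empty by~\eqref{eq:sm}. Let $(s_1,s_2)$ be a component of~$\mathcal T$, where $0\leq s_1<s_2\leq\infty$. If $s\in\mathcal T$ then $x(t+s)\sim x(t)$ for all large~$t$. Passing to limits gives
\be\label{eq:shift}
\Phi_s(a)\sim a\ \text{ for all } a\in\Omega \text{ and finite } s\in[s_1,s_2].
\ee

Let $s$ be a finite positive endpoint of this component, so $s\notin\mathcal T$. If $\Phi_s(a)\neq a$ for some $a\in\Omega$, then $\Phi_s(\Phi_1(a))\approx\Phi_1(a)$. Since the orbit accumulates at~$\Phi_1(a)$, this yields $s\in\mathcal T$, a contradiction.

Thus $\Phi_{s_1}$ is the identity on~$\Omega$, and~\eqref{eq:shift} gives $\Phi_s(a)\sim a$ for $0\leq s<s_2-s_1$. This completes the proof if $s_2=\infty$. Otherwise $\Phi_{s_2}$, and hence $\Phi_{s_2-s_1}$, is also the identity on~$\Omega$, and the claim follows by periodicity.
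\end{IEEEproof}

Our first main result removes the homoclinic alternative.

\begin{Theorem}\label{thm:dich}
Exactly one of the following holds:
\begin{enumerate}[(a)]
\item $\Omega$ is ordered;
\item $\Omega$ is an unordered continuum of equilibria, and $x(t)\not\sim b$ for all $t\geq0$ and $b\in\Omega$.
\end{enumerate}
\end{Theorem}

\begin{IEEEproof}
Suppose that $a,b\in\Omega$ and $a\not\sim b$. We first show that $b$ is an equilibrium. Pick $t_j\to\infty$ with $x(t_j)\to a$. By continuity, there exists $\delta>0$ such that, for all large~$j$,
\be\label{eq:notord}
x(t_j+s)\not\sim b\ \text{ for all } s\in[0,\delta].
\ee
Let $\psi$ be a full orbit in~$\Omega$ with $\psi(0)=b$, and let $\Gamma$ be the closure of~$\psi(\R)$. This set is compact and forward invariant, and it is ordered by Lemma~\ref{lem:orbit}. Passing to a subsequence, we may assume that $\psi(-t_j)\to p\in\Gamma$.

Since $\Phi_{t_j-\tau}$ preserves order, \eqref{eq:notord} implies that $x(\tau+s)\not\sim\Phi_\tau(\psi(-t_j))$ for $0\leq\tau\leq t_j$. Letting $j\to\infty$ gives
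\be\label{eq:never}
x(\tau+s)\not\approx\Phi_\tau(p)\ \text{ for all }\tau\geq0,\; s\in[0,\delta].
\ee
Now pick $\tau_i\to\infty$ such that $x(\tau_i)\to b$ and $\Phi_{\tau_i}(p)$ converges to some $q\in\Gamma$. Setting $\tau=\tau_i+1$ in~\eqref{eq:never} and letting $i\to\infty$ yields
\[
\Phi_1(\Phi_s(b))\not\approx\Phi_1(q)\ \text{ for all } s\in[0,\delta].
\]
The points $\Phi_s(b)$ and~$q$ lie in~$\Gamma$, so they are ordered. By~\eqref{eq:sm} they are equal. Hence $\Phi_s(b)$ is constant on~$[0,\delta]$, and $b$ is an equilibrium.

If $x(t)\sim b$ for some~$t$, then $x(t_j)\sim b$ for all large~$j$, contradicting~\eqref{eq:notord}. Next, let $c\in\Omega\setminus\{b\}$. If $c\sim b$ then $\Phi_1(c)\approx b$, so $x(t)\approx b$ for some~$t$, and we have just excluded this. Thus $c\not\sim b$. The argument above now applies to the pair $(b,c)$ in place of~$(a,b)$. It shows that $c$ is an equilibrium that is ordered neither with a point of the orbit nor with another point of~$\Omega$. This proves~(b).
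\end{IEEEproof}

\begin{Corollary}\label{coro:ord}
If $\Omega$ contains a point that is not an equilibrium, or if the set of equilibria is totally disconnected, then $\Omega$ is ordered.
\end{Corollary}

For comparison, \cite[Thm.~B]{fww} gives this conclusion when $\Omega$ contains no equilibria at all. Corollary~\ref{coro:ord} also covers limit sets with homoclinic and heteroclinic orbits. It needs no derivatives, so it applies to piecewise linear systems.

\subsection{Semiflows on $\R^n$}

In finite dimensions, case~(b) restricts both the shape of~$\Omega$ and the rank of~$C$. Let $\pi:\R^n\to\R^{n-k}$ be a linear map whose kernel~$W$ has dimension~$k$ and satisfies $W\setminus\{0\}\subset\Int C$.

\begin{Theorem}\label{thm:shape}
Suppose that $X=\R^n$ and that $\Omega$ is not ordered. Then $\pi$ is a bi-Lipschitz map of~$\Omega$ onto a frontier continuum, and $2\leq k\leq n-2$.
\end{Theorem}

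\begin{IEEEproof}
Case~(b) of Thm.~\ref{thm:dich} holds. The unit vectors outside $\Int C$ form a compact set disjoint from~$W$. Hence there exists $c>0$ such that $|\pi\xi|\geq c|\xi|$ for all $\xi\notin\Int C$. Thus $\pi$ is bi-Lipschitz on~$\Omega$, and $K:=\pi\Omega$ is a continuum.

If $\pi x(t)=\pi b$ with $b\in\Omega$, then $x(t)\sim b$, which is impossible. So the curve $\pi x(t)$ stays in one component~$U$ of $\R^{n-k}\setminus K$. It accumulates at every point of~$K$, and thus $K\subseteq\partial U\subseteq K$. Since $\R$ contains no frontier continuum, $k\leq n-2$.

Suppose that $k=1$. As $C$ is complemented, there exists a linear functional~$\ell$ with $|\xi|\leq|\ell(\xi)|$ for all $\xi\in C$. Fix $T\in\mathcal T$, with $\mathcal T$ as in~\eqref{eq:T}, and let
\be\label{eq:delta}
\Delta(t):=x(t+T)-x(t).
\ee
There exists~$t_0$ such that $\Delta(t)\in\Int C$ for all $t\geq t_0$, so $\ell(\Delta(t))$ has a fixed sign for these~$t$. The partial sums of $\sum_j\ell(\Delta(t_0+jT))$ telescope and are bounded. Hence $\sum_j|\Delta(t_0+jT)|<\infty$, and $x(t_0+jT)$ converges to a point of~$\Omega$. This point is an equilibrium, so $x(t)$ converges to it. This contradicts~(b).
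\end{IEEEproof}

The earlier proofs of the principle assume that the linearization is strongly positive at all the equilibria in~$\Omega$, at least. It turns out that one point suffices.

\begin{Theorem}\label{thm:onepoint}
Let $X=\R^n$. Suppose that there exists $p\in\Omega$ such that $\Phi_1$ is~$C^1$ near~$p$ and $L:=D\Phi_1(p)$ is strongly positive. Then $\Omega$ is ordered.
\end{Theorem}

\begin{IEEEproof}
Seeking a contradiction, assume that case~(b) holds. Pick $p_j\in\Omega\setminus\{p\}$ such that $p_j\to p$ and $(p_j-p)/|p_j-p|$ converges to a unit vector~$e$. Then $Le=e$ and $e\notin\Int C$. In the notation of Prop.~\ref{prop:fo}, $e\notin W_1$, so $1$ is an eigenvalue of~$L$ on~$W_2$. Hence all the eigenvalues on~$W_1$ have modulus larger than one. The $W_1$ components of the unit vectors in~$C$ are bounded away from zero, as $W_2\cap C=\{0\}$. Thus, for every large integer~$\nu$,
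\[
|L^\nu\xi|\geq3|\xi|\ \text{ for all }\xi\in C .
\]

Since $\mathcal T$ is open, it contains a rational number~$T$. Fix a large~$\nu$ of the form $\nu=NT$, with $N$ an integer. Let~$B$ be the open ball with center~$p$ and radius~$2r$, with $r$ so small that $\Omega\not\subseteq B$ and $\|D\Phi_\nu-L^\nu\|\leq1$ on~$B$. Then
\be\label{eq:expand}
|\Phi_\nu(a)-\Phi_\nu(b)|\geq2|a-b|\ \text{ if } a,b\in B,\; a\sim b.
\ee

Because $\Omega$ consists of equilibria, there exists~$t_0$ such that
\be\label{eq:slow}
|x(t+s)-x(t)|\leq\frac{r}{2N}\ \text{ for all } t\geq t_0,\; s\in[0,\nu].
\ee
Increasing~$t_0$, we may assume that $|x(t_0)-p|<r/2$, and that the vector~\eqref{eq:delta} lies in~$C$ for all $t\geq t_0$. Let~$j^*$ be the first integer $j\geq0$ with $|x(t_0+j\nu)-p|\geq r$. It exists by~\eqref{eq:slow}, as $\Omega\not\subseteq B$. Define
\[
d_j:=\sum_{i=0}^{N-1}|\Delta(t_0+j\nu+iT)| .
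\]
Eqs.~\eqref{eq:expand} and~\eqref{eq:slow} give $d_{j+1}\geq2d_j$ for $j<j^*$, and $d_{j^*}\leq r/2$. Therefore,
\[
\frac r2<|x(t_0+j^*\nu)-x(t_0)|\leq\sum_{j<j^*}d_j\leq d_{j^*}\leq\frac r2 ,
\]
a contradiction.
\end{IEEEproof}

\section{Unordered limit sets}\label{sec:con}

We now show that the necessary conditions in Thm.~\ref{thm:shape} are also sufficient.

\begin{Theorem}\label{thm:main}
Fix $k,m\geq2$ and a frontier continuum $K\subset\R^m$, and let $\Omega:=\{0\}\times K\subset\R^k\times\R^m$. There exists a globally Lipschitz $C^\infty$ vector field~$f$ on~$\R^{k+m}$ such that:
\begin{enumerate}[(a)]
\item its flow is strongly monotone w.r.t.~$C_{k,m}$, and $D\Phi_t(x)$ is strongly positive for all $x\notin\Omega$ and $t>0$;
\item it is dissipative, in the sense that $x^Tf(x)<0$ whenever $|x|$ is sufficiently large;
\item it has a bounded pseudo-ordered orbit whose omega limit set is the unordered set~$\Omega$.
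\end{enumerate}
In particular, the pseudo-ordered principle is false.
\end{Theorem}

Roughly speaking, the $z$ component of the orbit drifts ever more slowly along a curve that accumulates on~$K$, while the $y$ component spirals into the origin. Fast rotation of~$y$ makes the orbit pseudo-ordered, and does not affect the cone. The difficulty is that $y$ can contract only where the $z$ dynamics contracts at a higher rate. We arrange this in a thin neighborhood of the curve, and let $y$ expand elsewhere.

\subsection{A curve that accumulates on $K$}

Let $O:=\R^m\setminus K$.

\begin{Lemma}\label{lem:curve}
There exist $C^\infty$ maps $\gamma:[0,\infty)\to O$ and $\sigma:O\to(0,\infty)$ such that:
\begin{enumerate}[(a)]
\item $\gamma$ is bounded, and the set of its limit points as $s\to\infty$ is~$K$;
\item $\sigma(\gamma(s))=s$ for all $s\geq1$, and every sublevel set of~$\sigma$ is compact.
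\end{enumerate}
\end{Lemma}

\begin{IEEEproof}
Let $U$ be a component of~$O$ with $\partial U=K$. For $\varepsilon>0$, let $N_\varepsilon$ be the open $\varepsilon$-neighborhood of~$K$, and let $U_\varepsilon:=U\cap N_\varepsilon$. We claim that $U_\varepsilon$ is connected. The set~$N_\varepsilon$ is connected and meets every component of~$O$. Hence the union~$N'$ of~$N_\varepsilon$ with all the components other than~$U$ is open and connected. Since $U\cup N'=\R^m$ and $H_1(\R^m)=0$, the Mayer--Vietoris sequence shows that $U\cap N'=U_\varepsilon$ is connected.

Pick $z^0\in U$ and a point $a_0\in K$ nearest to~$z^0$. The curve $\gamma_0(s):=a_0+e^{-s}(z^0-a_0)$ lies in~$U$. Let $a_1,a_2,\dots$ be a sequence in~$K$ with every tail dense in~$K$, and let $\varepsilon_0:=1$. For $j\geq1$, we define $\varepsilon_j$, $p_j$, and~$\gamma_j$ recursively. Choose $0<\varepsilon_j<\varepsilon_{j-1}/2$ such that $U_{\varepsilon_j}$ is disjoint from
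\[
\gamma_{j-1}([0,j])\cup\{p_1,\dots,p_{j-1}\}.
\]
Choose $p_j\in U$ with $|p_j-a_j|<\varepsilon_j$. The curve~$\gamma_{j-1}$ agrees with~$\gamma_0$ for large~$s$, so it eventually stays in~$U_{\varepsilon_j}$. Since $U_{\varepsilon_j}$ is connected, there exists a diffeomorphism~$h_j$ of~$U$, with compact support in~$U_{\varepsilon_j}$, that moves a point of this curve to~$p_j$. Let $\gamma_j:=h_j\circ\gamma_{j-1}$.

The curves~$\gamma_j$ stabilize on every bounded interval, so their limit~$\gamma$ is a smooth injective immersion. It passes through every~$p_j$. All the~$h_i$ with $i\geq j$ preserve~$U_{\varepsilon_j}$, so $\gamma(s)\in U_{\varepsilon_j}$ for all large~$s$. This proves~(a), and also shows that $\gamma$ is a proper embedding into~$O$.

For each $s\geq1$, choose an open ball~$B_s$ centered at~$\gamma(s)$, with radius less than $\dist(\gamma(s),K)/2$, on which $\gamma^{-1}$ has a smooth extension with values in $(s-\frac12,s+\frac12)$. Let $\sigma_0:O\to(0,\infty)$ be any smooth function with compact sublevel sets. Define~$\sigma$ by gluing these extensions and the restriction of~$\sigma_0$ to $O\setminus\gamma([1,\infty))$ with a partition of unity. Then $\sigma(\gamma(s))=s$ for $s\geq1$. If $\sigma(z)\leq c$, then either $\sigma_0(z)\leq c$ or $z\in B_s$ for some $s\leq c+1$. Such points lie in a compact subset of~$O$, and this proves~(b).
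\end{IEEEproof}

\subsection{A flow that contracts along the curve}

The main step is to construct the $z$ dynamics, together with a smooth upper bound~$\lambda$ on the matrix measure of its Jacobian.

\begin{Proposition}\label{prop:slow}
There exist a constant $c>0$ and $C^\infty$ maps $V:\R^m\to\R^m$ and $\lambda:\R^m\to\R$ such that:
\begin{enumerate}[(a)]
\item $V$, $\lambda$, and each of their derivatives are bounded and vanish on~$K$;
\item the function $d(z):=\lambda(z)-\mu(J_V(z))$ is positive on~$O$, and $|\nabla\lambda|^2\leq cd$ on~$\R^m$;
\item the system $\dot z=V(z)$ has a bounded solution~$z^*(t)$ with omega limit set~$K$, for which
\[
E(t):=\exp\int_0^t\lambda(z^*(\tau))\,d\tau
\]
decreases to zero and $\int_0^\infty E^2(t)\,dt<\infty$.
\end{enumerate}
\end{Proposition}

\begin{IEEEproof}
Let $\gamma,\sigma$ be as in Lemma~\ref{lem:curve}, and let $\beta:=(1+|\nabla\sigma|^2)^{1/2}$. Since $\sigma$ has compact sublevel sets, there exists a smooth non-decreasing $b:[0,\infty)\to[1,\infty)$ such that
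\be\label{eq:b}
b(\sigma(z))\geq6\,|\gamma''(\sigma(z))|\,\beta(z)\ \text{ for all } z\in O.
\ee
Let $u:[0,\infty)\to(0,1]$ be a smooth non-increasing function, to be chosen below, and define
\[
w(s):=u(s)\exp\Big(-\int_0^s b\Big),\qquad v(s):=\int_s^\infty w^2 .
\]
For $\tau\geq0$ we have $w(s+\tau)\leq w(s)e^{-b(s)\tau}$, so
\be\label{eq:v}
0<v(s)\leq\frac{w^2(s)}{2b(s)}\leq u^2(s)e^{-2s}.
\ee
For $z\in O$, write $\sigma$ for~$\sigma(z)$ and let
\begin{align*}
V(z)&:=v(\sigma)\gamma'(\sigma)-w^2(\sigma)\,(z-\gamma(\sigma)),\\
q_1(z)&:=w(\sigma),\\
q_2(z)&:=w'(\sigma)\,\beta(z)\,(z-\gamma(\sigma)).
\end{align*}
Set $V$, $q_1$, and~$q_2$ equal to zero on~$K$, and define
\be\label{eq:lambda}
\lambda:=-\tfrac23q_1^2+13|q_2|^2 .
\ee

We first choose~$u$ so that~(a) holds. Let $G_j(s):=\sum_{i=0}^{j+1}|u^{(i)}(s)|$. By~\eqref{eq:v}, the identity $v'=-w^2$, and the chain rule, every partial derivative of order $j\geq0$ of $V$, $q_1$, or~$q_2$ at $z\in O$ is bounded by
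\[
A_j(z)\big(G_j(\sigma)+G_j^2(\sigma)\big),
\]
where $A_j$ is continuous on~$O$ and does not depend on~$u$. Choose non-decreasing functions $M_j\geq1$ such that
\[
A_j(z)\leq M_j(\sigma(z))\min\{1,\dist(z,K)\}\ \text{ for all } z\in O.
\]
Let $\chi$ be a smooth non-increasing function that equals one on $(-\infty,0]$ and zero on~$[1,\infty)$, and let
\[
u(s):=\sum_{l=1}^\infty\frac{2^{-l}\,\chi(s-l)}{\max_{j\leq l}M_j(l+1)} .
\]
This function is smooth, non-increasing, and takes values in~$(0,1]$. Only the terms with $l>s-1$ contribute to its derivatives at~$s$. Hence, for $s\geq j+1$,
\[
M_j(s)|u^{(i)}(s)|\leq2^{2-s}\sup|\chi^{(i)}| ,
\]
so $M_j(s)G_j(s)\to0$ as $s\to\infty$. Note that $\sigma(z)\to\infty$ as $z$ approaches~$K$ or infinity. Thus every partial derivative of $V$, $q_1$, and~$q_2$ is bounded on~$O$, and is $o(\dist(z,K))$ near~$K$. Its extension by zero is therefore differentiable at the points of~$K$, with zero derivative. By induction, $V$, $q_1$, and~$q_2$ are~$C^\infty$ on~$\R^m$, and~(a) follows.

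To prove~(b), we differentiate~$V$ on~$O$. The terms containing~$\gamma'$ cancel because $v'=-w^2$, leaving
\[
J_V=-w^2I+\big(v\gamma''-2ww'(z-\gamma)\big)(\nabla\sigma)^T .
\]
By~\eqref{eq:b} and~\eqref{eq:v}, $v|\gamma''|\beta\leq w^2/12$. Hence,
\[
\mu(J_V)\leq-\tfrac{11}{12}q_1^2+2q_1|q_2|
\leq-\tfrac56q_1^2+12|q_2|^2 ,
\]
and~\eqref{eq:lambda} gives
\be\label{eq:gap}
d\geq\tfrac16\,(q_1^2+|q_2|^2).
\ee
This also holds on~$K$, where both sides vanish. In particular, $d>0$ on~$O$. Since $q_1,q_2$ have bounded derivatives, \eqref{eq:lambda} shows that $|\nabla\lambda|^2$ is at most a constant times $q_1^2+|q_2|^2$. Combining this with~\eqref{eq:gap} proves~(b).

To prove~(c), let $s(t)$ solve $\dot s=v(s)$ with $s(0)=1$. As $v$ is positive and bounded, $s(t)$ exists for all $t\geq0$ and increases to infinity. For $s\geq1$ we have $V(\gamma(s))=v(s)\gamma'(s)$. Thus $z^*(t):=\gamma(s(t))$ is a bounded solution with omega limit set~$K$. Along this solution $q_2=0$, so
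\[
\lambda(z^*(t))=\tfrac23v'(s(t))=\tfrac23\frac{d}{dt}\log v(s(t)).
\]
Therefore $E(t)=(v(s(t))/v(1))^{2/3}$ decreases to zero, and
\[
\int_0^\infty E^2(t)\,dt=v(1)^{-4/3}\int_1^\infty v^{1/3}(s)\,ds ,
\]
which is finite by~\eqref{eq:v}.
\end{IEEEproof}

\subsection{The full system}

We can now couple the two components.

\begin{IEEEproof}[Proof of Thm.~\ref{thm:main}]
Let $V,\lambda,c,d,z^*$, and~$E$ be as in Prop.~\ref{prop:slow}, and let $\kappa:=c+2+\sup\lambda$. For $x=(y,z)$, define
\[
\rho:=\frac{|y|}{\sqrt{1+|y|^2}},\qquad g(y,z):=\lambda(z)+(\kappa-\lambda(z))\rho^2 .
\]
Let $\theta:[0,\infty)\to\R$ be a smooth function that vanishes on $[0,1+\sup_t|z^*(t)|^2]$, equals $\kappa+1$ for large arguments, and satisfies
\be\label{eq:theta}
0\leq2(1+s)\theta'(s)\leq1 .
\ee
Such a function exists because $1/(1+s)$ is not integrable. Let $S\in\R^{k\times k}$ be a skew-symmetric matrix, to be chosen below, and let~$f$ be the vector field of
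\be\label{eq:sys}
\begin{aligned}
\dot y&=Sy+g(y,z)\,y-\theta(|x|^2)\,y,\\
\dot z&=V(z)-\theta(|x|^2)\,z .
\end{aligned}
\ee
Every point of~$\Omega$ is an equilibrium. Also,
\be\label{eq:gradg}
\nabla_yg=\frac{2(\kappa-\lambda)\,y}{(1+|y|^2)^2},\qquad
\nabla_zg=\frac{\nabla\lambda}{1+|y|^2},
\ee
so $f$ is~$C^\infty$ with a bounded Jacobian.

To prove~(a), let $\xi=(\eta,\zeta)$ with $|\eta|=|\zeta|=1$. Then
\begin{align*}
\xi^TPJ_f\xi={}&g-\zeta^TJ_V\zeta+(y^T\eta)\big(\eta^T\nabla_yg+\zeta^T\nabla_zg\big)\\
&-2\theta'(|x|^2)\big((y^T\eta)^2-(z^T\zeta)^2\big).
\end{align*}
The first two terms add up to at least $d+(c+2)\rho^2$. By~\eqref{eq:gradg}, the term with~$\nabla_yg$ is non-negative, and the term with~$\nabla_zg$ is at least
\[
-\rho|\nabla\lambda|\geq-\rho\sqrt{cd}\geq-c\rho^2-d/4 .
\]
By~\eqref{eq:theta}, the last term is at least~$-\rho^2$. Thus,
\[
\xi^TPJ_f(x)\xi\geq\tfrac34d(z)+\rho^2 .
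\]
The right-hand side is positive unless $z\in K$ and $y=0$. Applying Lemma~\ref{lem:test} with $Z=\Omega$ proves~(a).

Since $g\leq\kappa$ and $\kappa>0$, for large~$|x|$ we have $x^Tf(x)\leq-|x|^2+|x|\sup|V|$. This proves~(b).

To prove~(c), let $\kappa_1:=\kappa-\inf\lambda$, and choose $r_0\in(0,1/2)$ such that
\be\label{eq:r0}
\exp\Big(4\kappa_1r_0^2\int_0^\infty E^2(t)\,dt\Big)<2 .
\ee
Pick $y_0\in\R^k$ with $|y_0|=r_0$. Since $k\geq2$, we can choose~$S$ so that
\be\label{eq:S}
|Sy_0|>|V(z^*(0))| .
\ee
Consider the solution $x(t)=(y(t),z(t))$ of~\eqref{eq:sys} that emanates from $(y_0,z^*(0))$, and let $r:=|y|$.

Suppose that $r\leq2r_0E$ on an interval~$[0,t]$. Then $r<1$ there. By uniqueness in the $z$ equation, $z=z^*$ and $\theta(|x|^2)=0$ on this interval. As $S$ is skew-symmetric,
\[
\dot r=gr\leq(\lambda(z^*)+\kappa_1r^2)\,r .
\]
Integrating and using~\eqref{eq:r0} gives $r(t)<2r_0E(t)$. By continuity, $r<2r_0E$ for all $t\geq0$. Hence $z=z^*$ and $y\to0$, so the orbit is bounded and its omega limit set is~$\Omega$.

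Finally, $Sy_0$ is orthogonal to~$y_0$, so~\eqref{eq:S} yields $|\dot y(0)|\geq|Sy_0|>|\dot z(0)|$. Thus $x(t)-x(0)\in\Int C_{k,m}$ for all small $t>0$, and the orbit is pseudo-ordered.
\end{IEEEproof}

\begin{Remark}
At a point of~$\Omega$, the derivative of the flow of~\eqref{eq:sys} is $\diag(\exp(St),I_m)$. This matrix preserves the cone, but it is not strongly positive. By Thm.~\ref{thm:onepoint}, strong positivity must fail on all of~$\Omega$ in any smooth counterexample. In~\eqref{eq:sys} it fails nowhere else.
\end{Remark}

\begin{Example}
Take $k=m=2$, and let~$K$ be the unit circle. Then~\eqref{eq:sys} is a system in~$\R^4$ with a pseudo-ordered orbit that approaches an unordered circle of equilibria without converging. By Thm.~\ref{thm:shape}, there is no counterexample in a smaller dimension.
\end{Example}

\section{An application: the dimension of limit sets}\label{sec:app}

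We now determine to what extent a pseudo-ordered orbit is asymptotically $k$-dimensional. Let $\dim_H$ denote the Hausdorff dimension. Recall that it is preserved by bi-Lipschitz maps, and that the dimension of a countable union is the supremum of the dimensions. Also, $\dim_H(D\times[0,1])=\dim_HD+1$ for any non-empty compact set~$D$~\cite{falconer}.

\begin{Corollary}\label{coro:dim}
Let $\Omega$ be the omega limit set of a bounded pseudo-ordered orbit of a semiflow on~$\R^n$ that is strongly monotone w.r.t. a cone of rank~$k$.
\begin{enumerate}[(a)]
\item If $\Omega$ contains a point that is not an equilibrium, then $\dim_H\Omega\leq k$.
\item In all cases, $\dim_H\Omega\leq\max\{k,n-k\}$.
\item If $2\leq k\leq n-2$, then every real $\alpha\in[1,n-k]$ equals $\dim_H\Omega$ for some such orbit of a $C^\infty$ dissipative flow.
\end{enumerate}
\end{Corollary}

\begin{IEEEproof}
Let $H$ be a subspace of codimension~$k$ with $H\cap C=\{0\}$. A linear map onto~$\R^k$ with kernel~$H$ is bi-Lipschitz on every ordered set. Hence ordered sets have dimension at most~$k$. Now~(a) follows from Corollary~\ref{coro:ord}, and~(b) from Thm.~\ref{thm:shape}.

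To prove~(c), let $m:=n-k$. Choose a non-empty compact set $D\subset\R^{m-1}$ with empty interior and $\dim_HD=\alpha-1$, e.g., a point or a product of Cantor sets. Let
\[
K:=\{(sa,s): a\in D,\; s\in[0,1]\}\subset\R^m .
\]
This is a continuum with empty interior. It is star-shaped and $m\geq2$, so its complement is connected. Hence $K$ is a frontier continuum. The set $K\setminus\{0\}$ is a countable union of bi-Lipschitz copies of $D\times[0,1]$, so $\dim_HK=\alpha$. Thm.~\ref{thm:main} provides the required flow.
\end{IEEEproof}

In particular, the bound in~(b) is attained whenever $4\leq2k\leq n$. The reduction to dimension~$k$ can also fail in the topological sense.

\begin{Example}
Take $k=2$, $m=3$, and let~$K$ be the unit sphere in~$\R^3$. We obtain a flow on~$\R^5$, strongly monotone w.r.t. a cone of rank two, with a pseudo-ordered orbit whose limit set is a two-dimensional sphere. This set is not homeomorphic to any subset of the plane.
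\end{Example}

\section{Conclusion}\label{sec:end}

Strong monotonicity w.r.t. a cone of rank~$k$ does not imply that pseudo-ordered orbits have ordered limit sets. The only obstruction is an unordered continuum of equilibria. In~$\R^n$, these continua are bi-Lipschitz copies of frontier continua in~$\R^{n-k}$, and every frontier continuum occurs when $2\leq k\leq n-2$. For systems with isolated equilibria the principle is valid, in any Banach space and without smoothness.

Two questions remain. First, the functions $V$ and~$\lambda$ in our construction vanish to infinite order on~$K$, and we do not know if the principle holds for real-analytic flows. Second, the construction uses the rotational symmetry of the quadratic cone. It would be interesting to find which other cones admit unordered limit sets, and in particular whether those defined by sign variations do.

\end{document}
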